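\documentclass[10pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Sharp rates of convergence for geometric preferential attachment in non-uniform metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In geometric preferential attachment on a compact metric space, a vertex at $x$ eventually behaves as if it had a multiplicative fitness $\phi(x)\in(0,2]$. We determine how fast this happens. For a large class of attractiveness functions on connected spaces, the error decays with exponent exactly $\beta=1-\half\max\phi$. For the singular attractiveness $|x-y|^{-s}$ and a non-uniform density in $\R^d$, we prove convergence throughout the range $0<s<d$, with exact exponent $\beta\min(1,d/s-1)$. When there is condensation the convergence is logarithmic. For Lipschitz attractiveness and polynomial volume growth the error is always $O(\sqrt{\log\log n/\log n})$, and we give an example attaining this order. The example also shows that the normalised degree measure need not converge, contrary to a theorem stated by Jordan, and we prove a corrected statement.
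\\ AMS 2010 Subject Classification: Primary 05C82, Secondary 60D05, 60F15.
\\ Key words and phrases: geometric random graphs; preferential attachment; rate of convergence; condensation.
\end{abstract}

\section{Introduction}

Geometric preferential attachment adds a spatial ingredient to the Barab\'asi--Albert model \cite{BA}. Each vertex has a random location, and a new vertex chooses its neighbours according to both their degrees and their positions. Models of this kind were simulated by Manna and Sen \cite{MS} and analysed by Flaxman, Frieze and Vera \cite{FFV1,FFV2}. Jordan \cite{J10} showed that the Barab\'asi--Albert degree sequence persists if the geometric effect is not too strong and all balls of a given radius have the same measure.

In \cite{J13}, Jordan dropped this uniformity condition. Theorem 1 of that paper concerns positive Lipschitz attractiveness functions and has two parts. The first is that the degree-weighted distribution $\delta_n$ of the locations converges weakly. The second is that the attachment probabilities approach those of a model with multiplicative fitness $\phi$, of the kind studied by Borgs et al.\ \cite{BCDR}. No rate is given, and singular attractiveness functions are excluded.

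Later, Dereich and Ortgiese \cite{DO} gave a robust treatment of the pure fitness model, including its condensation phase, and remarked that the analysis in \cite{J13} is complete only for finite spaces. Antunes et al.\ \cite{ABBP} found the local limit for finite spaces. Ferretti and Cortelezzi \cite{FC} discussed spatial condensation non-rigorously. For the attractiveness $|x-y|^{-s}$ in $\R^d$, Jordan and Wade \cite{JW} proved a stretched exponential bound on the degree sequence when $s>d$. We know of no earlier rate of convergence for the model on an infinite space.

In this paper we find the exact polynomial rate in both parts of Jordan's theorem, and the worst-case rate when there is no polynomial one. Our hypotheses allow the attractiveness to be unbounded, discontinuous or zero, and they cover $|x-y|^{-s}$ for all $s<d$.

We also find that the first part of the theorem is false as stated, because a condensate can move back and forth between two locations forever. (We refer to the arXiv version of \cite{J13}. The proof of its Proposition 8 uses an upper bound on $\nu^{(\mathcal S)}_0$ where a lower bound is needed.) The second part, from which the degree sequence results of \cite{J13} are derived, is true. Our proofs do not rely on either part.

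\section{Our model and results}\label{model}

Let $(S,\rho)$ be a compact metric space and $\mu$ a probability measure on $S$ with full support. Full support is no restriction provided that the initial vertices lie in the support. Let $\alpha:S\times S\to[0,\infty)$ be Borel, and let $m\ge1$ be an integer.

The process starts from a connected graph $G_0$ with $e_0\ge1$ edges, each of whose vertices $v$ has a location $X_v\in S$. To obtain $G_{n+1}$ from $G_n$ we add a vertex at a location $X_{n+1}$, which has law $\mu$ and is independent of the past. We join it to $m$ vertices $V^{(n+1)}_1,\dots,V^{(n+1)}_m$ of $G_n$, chosen independently with probabilities proportional to $\deg_{G_n}(v)\alpha(X_v,X_{n+1})$. If all these weights vanish, the choice is uniform. Let $\cF_n$ be the history up to time $n$.

We write $[x]$ for the unit mass at $x$, $\sigma(f)=\int f\,d\sigma$, $\alpha_x=\alpha(x,\cdot)$, and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. For a measure $\sigma$ and a function $u$, put
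$$K\sigma(y)=\int_S\alpha(x,y)\,d\sigma(x),\qquad K^*u(x)=\int_S\alpha(x,y)u(y)\,d\mu(y).$$
With $N_n=2(mn+e_0)$, define
$$\delta_n=\frac1{N_n}\sum_{v\in V(G_n)}\deg_{G_n}(v)[X_v],\qquad h_n=K\delta_n,\qquad\phi_n=K^*(1/h_n).$$
When $h_n>0$ we have
$$\pr(V^{(n+1)}_\iota=v\mid\cF_n)=\frac{\deg_{G_n}(v)}{N_n}\,\phi_n(X_v),$$
so the two parts of Jordan's theorem concern $\delta_n$ and $\phi_n$ respectively.

Throughout the paper we fix $p\in(1,2]$, put $q=p/(p-1)$, and assume the following.
\begin{itemize}
\item[(A)] There are $\alpha_0,\rho_0>0$ such that $\alpha(x,y)\ge\alpha_0$ whenever $\rho(x,y)\le\rho_0$.
\item[(B)] $A:=\sup_x\|\alpha_x\|_p<\infty$.
\item[(C)] $\omega(r):=\sup_{\rho(x,x')\le r}\|\alpha_x-\alpha_{x'}\|_1\to0$ as $r\to0$.
\end{itemize}
The attractiveness functions of \cite{J13} satisfy these with $p=2$ and $\omega(r)=O(r)$.

Call a probability measure $\nu$ an \emph{equilibrium} if $h=K\nu$ is positive almost everywhere and $\phi=K^*(1/h)$ satisfies
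$$\phi\le2\ \text{ on }S,\qquad(2-\phi)\nu=\mu.$$
Let $\cM$ be the set of equilibria.

\begin{prop}\label{equil}
The set $\cM$ is not empty. All equilibria have the same $h$ (almost everywhere) and the same $\phi$. The function $\phi$ is continuous and positive, and $1\le\max\phi\le2$.
\end{prop}

Thus $\cM$ consists of the probability measures $\nu=(2-\phi)^{-1}\mu+\sigma$ such that $\sigma\ge0$ is carried by $\{\phi=2\}$ and $K\nu=h$. We call $\sigma$ the \emph{condensate}. Put
$$c_*=1-\int_S\frac{d\mu}{2-\phi},\qquad\beta=1-\half\max\phi\in[0,\tfrac12].$$
Then $c_*$ is the mass of the condensate. If $\beta>0$ then $c_*=0$, and if $c_*=0$ the equilibrium is unique.

Our first theorem is a corrected, quantitative form of Theorem 1 of \cite{J13}. Let $\mu_*(r)=\inf_x\mu(B_r(x))$, which is positive for $r>0$, and
$$\epsilon_n=\inf_{r>0}\left\{\omega(4r)+\frac{1+\log(1/\mu_*(r))}{\log n}\right\}.$$
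By (C), $\epsilon_n\to0$.

\begin{thm}\label{overall}
There is a constant $C$ such that the following hold almost surely.
\begin{enumerate}
\item The weak limit points of $(\delta_n)$ form a connected subset of $\cM$. In particular $\delta_n$ converges if the equilibrium is unique.
\item $\|\phi_n-\phi\|_\infty\le C\epsilon_n^{1/q}$ for all large $n$.
\end{enumerate}
\end{thm}

If $p=2$, $\omega(r)=O(r^a)$ and $\mu_*(r)\ge cr^b$ for small $r$, where $a,b,c>0$, then the bound in part 2 is $O(\ell_n)$, with
$$\ell_n=\sqrt{\frac{\log\log n}{\log n}}.$$
When $\beta>0$ the convergence is much faster, and we can identify the exponent.

\begin{thm}\label{exponent}
Each of the following holds almost surely.
\begin{enumerate}
\item If $\beta>0$ then $\|\phi_n-\phi\|_\infty\le n^{-(p-1)\min(\beta,1/q)+o(1)}$. If also $p=2$ and $f$ is a given bounded Borel function, then $|\delta_n(f)-\nu(f)|\le n^{-\beta+o(1)}$.
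\item Suppose that $S$ is connected and that the $\alpha_x$ are not all equal in $L^1(\mu)$. Then
$$\limsup_{n\to\infty}\frac{\log\|\phi_n-\phi\|_\infty}{\log n}\ge-\beta,$$
with equality if $p=2$.
\item Suppose that $p=2$, $S\subset\R^d$ and $\mu$ has no atoms, and let $\nu\in\cM$. Then
$$\sup_R|\delta_n(R)-\nu(R)|=n^{-\beta+o(1)},$$
where $R$ ranges over all products of $d$ intervals.
\end{enumerate}
\end{thm}

The case excluded in part 2 is ordinary preferential attachment, for which $\phi_n\equiv1$. For power law attractiveness we obtain both parts of Jordan's theorem together with the exact exponent, which changes form at $s=d/2$.

\begin{thm}\label{power}
Let $S\subset\R^d$ be compact and convex with non-empty interior, and let $\mu$ have a density bounded away from $0$ and $\infty$ on $S$. Let $\alpha(x,y)=|x-y|^{-s}$ for $x\ne y$, where $0<s<d$, and let $\alpha(x,x)=1$. Then there is a unique equilibrium $\nu$. Almost surely $\delta_n\to\nu$ weakly, $\phi_n\to\phi$ uniformly, and
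$$\limsup_{n\to\infty}\frac{\log\|\phi_n-\phi\|_\infty}{\log n}=-\beta\min\left(1,\frac ds-1\right).$$
\end{thm}

This is the whole range in which $\phi$ makes sense, since $K\mu\equiv\infty$ for $s\ge d$. Our last theorem concerns condensation. It shows that neither part of Theorem \ref{overall} can be improved in general.

\begin{thm}\label{cond}
\begin{enumerate}
\item If $c_*>0$ and no vertex of $G_0$ lies in $\{\phi=2\}$, then almost surely $\limsup_n(\log n)\|\phi_n-\phi\|_\infty\ge2$.
\item There are a compact $S\subset\R^2$, a measure $\mu$ with $\mu_*(r)\ge cr^{36}$ for $r\le1$, a positive Lipschitz $\alpha$, and initial locations, with the following properties for every $m$. The set $\cM$ is a non-degenerate line segment. Almost surely every point of $\cM$ is a limit point of $(\delta_n)$, and
$$0<\limsup_{n\to\infty}\frac{\|\phi_n-\phi\|_\infty}{\ell_n}<\infty.$$
Moreover $\delta_n$ does not converge in distribution.
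\end{enumerate}
\end{thm}

We do not have a criterion for the convergence of $\delta_n$ when there are several equilibria, and we do not determine the factors $n^{o(1)}$.

Section \ref{prelim} contains the proof of Proposition \ref{equil} and two estimates for the noise. Theorem \ref{overall} is proved in section \ref{general}, polynomial upper bounds in section \ref{poly}, and lower bounds in section \ref{lower}. Sections \ref{riesz} and \ref{counter} deal with power laws and with the counterexample. Our Lyapunov function extends the one used for finite spaces in \cite{J13}, and its optimality conditions resemble those for mixture likelihoods \cite{Lin}. The comparison with a smoothed optimiser in section \ref{general} is borrowed from the analysis of mirror descent on measures; see Chizat \cite{Chi}. We first give some examples.

\subsection{Examples}

\subsubsection{Uniform measure}
Suppose that $\alpha(x,y)=F(\rho(x,y))$ and that $\mu(B_r(x))$ does not depend on $x$, as in \cite{J10}. Then $K\mu$ is constant, so $\nu=\mu$, $\phi\equiv1$ and $\beta=\half$. In every model with $\phi\not\equiv1$ we have $\beta<\half$, because $\nu(\phi)=1$. The exponent in Theorem \ref{exponent} is then smaller than that of the central limit theorem.

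\subsubsection{Preferential attachment with fitness}
Let $S=[a,1]$ with $a>0$, and let $\alpha(x,y)=x$. If $\int x(\lambda-x)^{-1}d\mu(x)=1$ has a solution $\lambda>1$, then $\phi(x)=2x/\lambda$. The normalisation $h_n$, whose limit is found in \cite{BCDR,DO}, therefore converges with exponent exactly $1-1/\lambda$.

\subsubsection{Other functions of distance}
Let $S\subset\R^d$ and $\alpha(x,y)=e^{-|x-y|}$. If $\nu,\nu'\in\cM$ then $\iint\alpha\,d(\nu-\nu')^{\otimes2}=0$. The kernel has a positive Fourier transform, so $\nu=\nu'$, and $\delta_n$ converges for every $\mu$. The cut-off $\alpha(x,y)=\one\{|x-y|\le r\}$ satisfies (A)--(C) with $p=2$ whenever $\mu$ has a bounded density.

\section{Equilibria and martingale estimates}\label{prelim}

The letters $C$ and $c$ denote positive deterministic constants, which may change from line to line.

We have $\|K^*u\|_\infty\le A\|u\|_q$, and $K^*u$ is continuous for bounded $u$ by (C). Approximating $x\mapsto\alpha_x$ with a partition of unity shows that $K$ is continuous from probability measures, with the weak topology, to $L^1(\mu)$. Cover $S$ by finitely many open balls $B^i$ of radius $\rho_0/2$. By (A) there is $c_0>0$ such that
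\begin{equation}\label{floor}
\sigma(B^i)\ge\mu(B^i)/3\text{ for all }i\quad\Longrightarrow\quad K\sigma\ge c_0.
\end{equation}

\textit{Proof of Proposition \ref{equil}.}
For a probability measure $\sigma$, let $w_\sigma$ be the density of its absolutely continuous part with respect to $\mu$, and put
$$\Phi(\sigma)=\mu(\log w_\sigma)+\mu(\log K\sigma).$$
The first term is minus the relative entropy of $\mu$ with respect to $\sigma$, and the second is $\inf_{t>0}\mu(\log(t+K\sigma))$. Hence $\Phi$ is upper semicontinuous and bounded above. As $\Phi(\mu)$ is finite, there is a maximiser $\nu$ with $\Phi(\nu)$ finite. Write $w=w_\nu$, $h=K\nu$ and $\phi=K^*(1/h)$.

Differentiating $\Phi((1-t)\nu+t\sigma)$ at $t=0$, with Fatou's lemma, gives
$$\mu(w_\sigma/w)+\sigma(\phi)\le2$$
for every $\sigma$. Point masses give $\phi\le2$. Normalised restrictions of $\mu$ give $1/w+\phi\le2$ almost everywhere, so $(2-\phi)\nu\ge\mu$. Both sides have mass one, since $\nu(\phi)=1$. So they are equal and $\nu\in\cM$.

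If $\nu,\nu'$ are any two equilibria then
\begin{align*}
\mu\left(\frac{h'}h+\frac h{h'}\right)&=4-\nu'(2-\phi)-\nu(2-\phi')\\
&\le4-\mu\left(\frac{2-\phi}{2-\phi'}+\frac{2-\phi'}{2-\phi}\right)\le2,
\end{align*}
so $h=h'$ almost everywhere. Since $\nu\ge\mu/2$ we have $h\ge c_0$, so $\phi$ is continuous. It is positive by (A), and $\max\phi\ge\nu(\phi)=1$. \qed

\medskip
From now on we write
$$g=1-\phi/2,\qquad g_n=1-\phi_n/2,\qquad w=1/(2g),\qquad\gamma_n=2m/N_{n+1}.$$
Thus $\beta=\min g$, $\nu(g)=\half$ for $\nu\in\cM$, and $\gamma_n=1/n+O(n^{-2})$. We have $\delta_{n+1}=(1-\gamma_n)\delta_n+\gamma_n\Delta_{n+1}$, where
$$\Delta_{n+1}=\half[X_{n+1}]+\frac1{2m}\sum_{\iota=1}^m\big[X_{V^{(n+1)}_\iota}\big].$$

Call $n$ \emph{good} if $\delta_n$ satisfies the hypothesis of \eqref{floor}. By the law of large numbers, almost surely all large $n$ are good. For good $n$ we have $\E(\Delta_{n+1}\mid\cF_n)=\half(\mu+\phi_n\delta_n)$. Writing $\xi_{n+1}$ for $\Delta_{n+1}$ minus this mean, we obtain
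\begin{equation}\label{rec}
\delta_{n+1}=(1-\gamma_ng_n)\delta_n+\tfrac12\gamma_n\mu+\gamma_n\xi_{n+1}.
\end{equation}
At the other times we redefine $h_n=h$, $\phi_n=\phi$ and $\xi_{n+1}=0$. Then always $h_n\ge c_0$ and $-C\le g_n\le1$, and the $\xi_n$ are martingale differences of total variation at most $2$.

We shall compare $\delta_k$ with $w_k\mu$, where the functions $w_k$ solve
\begin{equation}\label{wrec}
w_{k+1}=(1-\gamma_kg_k)w_k+\tfrac12\gamma_k.
\end{equation}
The difficulty is that the noise from one step is multiplied by functions $1-\gamma_kg_k$ which depend on later steps. The following construction deals with this.

A \emph{test kernel} is a Borel function $f$ on $S\times S$ with $\sup_x\|f_x\|_p<\infty$, where $f_x=f(x,\cdot)$. Write $\sigma(f)=\int f_x\,d\sigma(x)\in L^p(\mu)$. Bounded functions of $x$ alone are included. Let $\Omega$ be the disjoint union of the spaces $(S^i,\mu^{\otimes i})$, $i\ge0$, and put
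$$\Psi_x(y_1,\dots,y_i)=\prod_{j=1}^i\frac{\alpha(x,y_j)}{2A},\qquad T_f\sigma=\int_Sf_x\otimes\Psi_x\,d\sigma(x)\in L^p(S\times\Omega).$$
Since $\Psi_x$ equals $1$ on $S^0$ and has norm at most $2$,
\begin{equation}\label{Tbound}
\|\sigma(f)\|_p\le\|T_f\sigma\|\le2\int_S\|f_x\|_p\,d|\sigma|(x).
\end{equation}
For a function $F$ on $S$, let $\|F\|_*$ be the least constant such that $\|T_f(F\sigma)\|\le\|F\|_*\|T_f\sigma\|$ for all test kernels $f$ and signed measures $\sigma$. This norm is submultiplicative and dominates $\|F\|_\infty$, and $\|1\|_*=1$.

\begin{lem}\label{mult}
$\|K^*u\|_*\le2A\|u\|_q$. In particular $\|g\|_*$ and $\|g_n\|_*$ are at most $C$.
\end{lem}

\begin{proof}
For $y\in S$ and $\mathbf y\in S^i$ we have
$$T_f((K^*u)\sigma)(y,\mathbf y)=2A\int_Su(y')\,T_f\sigma(y,(\mathbf y,y'))\,d\mu(y').$$
Apply H\"older's inequality, take $p$th powers, integrate, and sum over $i$.
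\end{proof}

The next lemma is a variant of standard bounds for martingales in smooth Banach spaces; compare \cite{Pin}.

\begin{lem}\label{mart}
Let $M_k=\sum_{j\le k}\Xi_j$ be a martingale of finite length in an $L^p$ space, with $\|\Xi_j\|\le t_j$ for deterministic $t_j$. For $\lambda>0$,
$$\pr\Big(\max_k\|M_k\|>\lambda,\ \ 4\sum_j\|\Xi_j\|^p\le\lambda^p\Big)\le\exp\Big(-\frac{\lambda^2}{32\sum_jt_j^2}\Big).$$
\end{lem}

\begin{proof}
Let $J(x)=p|x|^{p-1}\operatorname{sgn}x$. For real $x,y$ we have $|x+y|^p\le|x|^p+J(x)y+2|y|^p$. Stop at the first time $\tau$ at which $\|M_\tau\|>\lambda$. On the event in question,
$$\lambda^p/2\le\sum_{j\le\tau}\int J(M_{j-1})\Xi_j.$$
The right side is a stopped real martingale whose $j$th increment is at most $2\lambda^{p-1}t_j$ in absolute value. Apply Azuma's inequality.
\end{proof}

\section{The general case}\label{general}

This section proves Theorem \ref{overall}. Fix a small $\theta>0$. Given $n$, let $l=\lceil n^{1-\theta}\rceil$, and run \eqref{wrec} for $l\le k\le n$ from $w_l=0$. All assertions below hold almost surely for all large $n$. In particular all times in $[l,n]$ are good.

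\subsection{Removing the noise}

Put $\Pi_k=\prod_{j=l}^{k-1}(1-\gamma_jg_j)$. By \eqref{rec} and \eqref{wrec},
$$\delta_k=w_k\mu+\Pi_k\delta_l+\Pi_kM_k,\qquad M_k=\sum_{j=l}^{k-1}\gamma_j\Pi_{j+1}^{-1}\xi_{j+1}.$$
The function $\Pi_{j+1}$ is $\cF_j$-measurable, and $\Pi_{j+1}\ge N_l/N_n\ge n^{-\theta}$. So, for a fixed bounded function $f$, $T_fM_k$ is a martingale whose $j$th increment has norm $O(n^\theta/j)$. Lemma \ref{mart} and the Borel--Cantelli lemma give $\max_k\|T_fM_k\|\le n^\theta l^{-1/q}\log n$. Lemma \ref{mult} gives $\|\Pi_k\|_*\le n^{C\theta}$. As $\Pi_k\delta_l\ge0$, for small enough $\theta$ we obtain
\begin{equation}\label{dom}
\delta_k(F)\ge\mu(w_kF)-n^{-c}\qquad(l\le k\le n).
\end{equation}
This holds for $F=1,g,g_k^2$, by taking $f=1$ and using $\|F\|_*\le C$. It also holds for any fixed bounded $F\ge0$, by taking $f=F$.

Since $g_k\le1$, we have $w_k\ge\half(1-N_l/N_k)\ge\frac15$ for $k\ge2l$. Therefore, uniformly on $S$,
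\begin{equation}\label{logw}
\log\frac{w_{k+1}}{w_k}=\gamma_k\left(\frac1{2w_k}-g_k\right)+O(\gamma_k^2)\qquad(2l\le k<n).
\end{equation}

\subsection{The Lyapunov function}

Let $L_k=\mu(\log w_k)+\mu(\log h_k)$. We have $h_{k+1}/h_k=1+\gamma_k(K\Delta_{k+1}/h_k-1)$, and $\log(1+t)\ge t-C|t|^p$ for $t\ge-\half$. Hence, by (B),
\begin{align*}
\mu\left(\log\frac{h_{k+1}}{h_k}\right)&\ge\gamma_k(\Delta_{k+1}(\phi_k)-1)-C\gamma_k^p\\
&=\gamma_k\big(2\delta_k(g_k^2)-\mu(g_k)+\xi_{k+1}(\phi_k)\big)-C\gamma_k^p.
\end{align*}
Here we used $\delta_k(\phi_k)=1$, which gives $\delta_k(\phi_k^2)=4\delta_k(g_k^2)$. Adding \eqref{logw} and using \eqref{dom}, we get
$$L_{k+1}-L_k\ge\gamma_k\,\mu\left(\frac{(1-2w_kg_k)^2}{2w_k}\right)+\gamma_k\xi_{k+1}(\phi_k)-C\gamma_k(n^{-c}+\gamma_k^{p-1}).$$
By Azuma's inequality, all partial sums of $\gamma_k\xi_{k+1}(\phi_k)$ within $[l,n]$ are at most $l^{-1/3}$ in absolute value. So, with a smaller $c$,
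\begin{equation}\label{mono}
L_k\le L_n+n^{-c}\qquad(2l\le k\le n).
\end{equation}

Let $L=\mu(\log w)+\mu(\log h)$, and fix $\nu\in\cM$. Given $r>0$, use a maximal $2r$-separated set to partition $S$ into Borel cells $S_i$, each of which contains a ball of radius $r$ and has diameter at most $4r$. Let $\bar w=\nu(S_i)/\mu(S_i)$ on $S_i$, and put
$$\bar h=K(\bar w\mu),\qquad\bar L=\mu(\log\bar w)+\mu(\log\bar h).$$
Then $\half\le\bar w\le1/\mu_*(r)$, $\bar h\ge c_0$ and $\|\bar h-h\|_1\le\omega(4r)$. Jensen's inequality on each cell gives $\mu(\log\bar w)\ge\mu(\log w)$. Hence $\bar L\ge L-\omega(4r)/c_0$.

Since $t-1\ge\log t$,
$$\mu\left(\bar w\Big(\frac1{2w_k}-g_k\Big)\right)=\half\mu\left(\frac{\bar w}{w_k}-1\right)+\half\mu\left(\frac{\bar h}{h_k}-1\right)\ge\half(\bar L-L_k).$$
Integrate \eqref{logw} against $\bar w\mu$ and sum over $k$. By Jensen's inequality, and since $\mu(w_n)\le2$ by \eqref{dom},
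$$\half\sum_{k=2l}^{n-1}\gamma_k(\bar L-L_k)\le\log\mu(\bar ww_n)+C\le\log(1/\mu_*(r))+C.$$
The $\gamma_k$ here sum to $(\theta+o(1))\log n$. Using \eqref{mono} and optimising over $r$, we conclude that $L-L_n\le C\epsilon_n$.

\medskip
\textit{Proof of Theorem \ref{overall}.}
Let $\chi(t)=t-1-\log t\ge0$. We have $\mu(w_n/w)=2\mu(w_ng)$ and $\mu(h_n/h)=\delta_n(\phi)=2-2\delta_n(g)$. So, by \eqref{dom},
\begin{equation}\label{chi}
\mu\big(\chi(w_n/w)+\chi(h_n/h)\big)=L-L_n+2\mu(w_ng)-2\delta_n(g)\le C\epsilon_n.
\end{equation}
Now $|1/h_n-1/h|\le c_0^{-1}\min(1,|h_n/h-1|)$, and $\min(1,|t-1|)^q\le C\chi(t)$ because $q\ge2$. Therefore
\begin{equation}\label{hconv}
\|1/h_n-1/h\|_q\le C\epsilon_n^{1/q},
\end{equation}
which proves part 2.

By \eqref{chi}, $w_n\to w$ and $h_n\to h$ in $\mu$-measure. Let $\nu'$ be a limit point of $(\delta_n)$. Then $K\nu'=h$, so $\nu'(\phi)=1$. Applying \eqref{dom} and Fatou's lemma to a countable dense set of non-negative continuous functions gives $\nu'\ge w\mu$. Hence $(2-\phi)\nu'\ge\mu$, and equality holds because the masses agree. Thus $\nu'\in\cM$. The limit set is connected because the space of probability measures on $S$ is compact and $\delta_{n+1}-\delta_n\to0$. \qed

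\section{The case $\beta>0$}\label{poly}

In this section $\beta>0$, so that $w$ is bounded and $\nu=w\mu$. We now run \eqref{wrec} from $w_0=w$, and write
$$\delta_k=\nu+u_k\nu+\zeta_k,\qquad u_k=w_k/w-1,\qquad\zeta_k=\delta_k-w_k\mu.$$
Then
\begin{equation}\label{urec}
u_{k+1}=(1-\gamma_kg_k)u_k+\tfrac12\gamma_k(\phi_k-\phi),
\end{equation}
so $\|u_k\|_\infty\to0$ almost surely, by Theorem \ref{overall}. For good $k$ we have $\zeta_{k+1}=(1-\gamma_kg_k)\zeta_k+\gamma_k\xi_{k+1}$.

\begin{prop}\label{noise}
Let $\cH_n$ be deterministic sets of test kernels with $|\cH_n|\le n^{O(1)}$. Almost surely, uniformly over $f\in\cH_n$,
$$\|\zeta_n(f)\|_p\le n^{o(1)}\Big(n^{-\beta}\sup_x\|f_x\|_p+n^{-1/q}\|f\|_{L^p(\mu\otimes\mu)}\Big).$$
\end{prop}

\begin{proof}
Put $\Theta(x)=\|f_x\|_p^p$, and normalise so that $\sup\Theta=1$. Fix a small $\epsilon>0$ and a large $k_0$. Let $\tau$ be the first $k\ge k_0$ which is not good or has $\|1/h_k-1/h\|_q>\epsilon$. By \eqref{hconv}, $\pr(\tau=\infty)\to1$ as $k_0\to\infty$. Below, $n$ is large in terms of $\epsilon$ and $k_0$, and the constants in exponents depend on neither.

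Put $\beta'=\beta-A\epsilon$. For $k_0\le k<\tau$, \eqref{rec} gives
$$\delta_{k+1}(\Theta)\le(1-\gamma_k\beta')\delta_k(\Theta)+\tfrac12\gamma_k\mu(\Theta)+\gamma_k\xi_{k+1}(\Theta).$$
Iterate this up to time $k$, and apply Azuma's inequality to the noise terms, stopped at $\tau$. Their squares sum to $O(k^{-2\beta'})$, since $\beta'<\half$. Hence on $\{\tau=\infty\}$, outside an event of probability smaller than any power of $n$,
\begin{equation}\label{oneside}
\delta_k(\Theta)\le C\mu(\Theta)+n^{C\epsilon}k^{-\beta}\qquad(k_0\le k\le n).
\end{equation}

Next factorise
$$1-\gamma_kg_k=(1-\gamma_kg)(1+\gamma_kF_k),\qquad F_k=\frac{g-g_k}{1-\gamma_kg}.$$
By Lemma \ref{mult} and a geometric series, $\|F_k\|_*\le C\epsilon$ for $k_0\le k<\tau$. Put
$$P_{k,n}=\prod_{j=k}^{n-1}(1-\gamma_jg),\qquad Q_k=\prod_{j=k_0}^{k-1}(1+\gamma_jF_j).$$
The first product is deterministic and at most $C(k/n)^\beta$. For $k\le\min(n,\tau)$, both $\|Q_k\|_*$ and $\|Q_k^{-1}\|_\infty$ are at most $n^{C\epsilon}$. On $\{\tau=\infty\}$,
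$$\zeta_n=Q_n\Big(P_{k_0,n}\zeta_{k_0}+\sum_{k=k_0}^{n-1}\gamma_kP_{k+1,n}Q_{k+1}^{-1}\xi_{k+1}\Big).$$
By \eqref{Tbound} it follows that $\|\zeta_n(f)\|_p\le n^{C\epsilon}(n^{-\beta}+\|\sum_k\Xi_k\|)$, where
$$\Xi_k=\one\{k<\tau\}\,\gamma_kT_f(P_{k+1,n}Q_{k+1}^{-1}\xi_{k+1}).$$
These are martingale differences. By \eqref{Tbound} and Jensen's inequality,
$$\|\Xi_k\|\le t_k:=n^{C\epsilon}k^{-1}(k/n)^\beta,\qquad\|\Xi_k\|^p\le Ct_k^p\,|\xi_{k+1}|(\Theta),$$
and $\sum t_k^2\le n^{C\epsilon-2\beta}$.

We have $|\xi_{k+1}|\le\Delta_{k+1}+\mu+C\delta_k$ and $\sum_{k<j}\Delta_{k+1}\le Cj\delta_j$. So, under \eqref{oneside}, the sum of $|\xi_{k+1}|(\Theta)$ over $j\le k<\min(2j,n)$ is at most $Cj(\mu(\Theta)+n^{C\epsilon}j^{-\beta})$. Summing over $j=k_0,2k_0,4k_0,\dots$ up to $n$ gives
\begin{align*}
\sum_k\|\Xi_k\|^p&\le n^{C\epsilon-p\beta}\sum_jj^{1-p+p\beta}\big(\mu(\Theta)+j^{-\beta}\big)\\
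&\le n^{C\epsilon}\big(n^{-p\beta}+n^{1-p}\mu(\Theta)\big),
\end{align*}
because $1-p+p\beta-\beta<0$. Apply Lemma \ref{mart} with $\lambda=n^{C'\epsilon}(n^{-\beta}+n^{-1/q}\mu(\Theta)^{1/p})$, where $C'$ is large. The exceptional probabilities are summable over $n$ and $f\in\cH_n$. Letting $k_0\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

\textit{Proof of Theorem \ref{exponent}, part 1.}
Put $\beta_p=\min(\beta,1/q)$ and
$$a_k=K(u_k\nu),\qquad b_k=K\zeta_k,\qquad U_k=\nu(u_k^2).$$
Then $h_k=h+a_k+b_k$ for large $k$. Proposition \ref{noise} with $f=\alpha$ gives $\|b_k\|_p\le k^{-\beta_p+o(1)}$. By \eqref{urec},
$$U_{k+1}\le\big(1-(2\beta-o(1))\gamma_k\big)U_k+\gamma_k\nu(u_k(\phi_k-\phi))+C\gamma_k^2.$$
For large $k$ we have $|a_k|\le h$, and so
\begin{align*}
\nu(u_k(\phi_k-\phi))&=\mu\left(\frac{-a_k(a_k+b_k)}{hh_k}\right)\\
&\le\mu\left(\frac{\min(b_k^2,|a_kb_k|)}{hh_k}\right)\le C\|b_k\|_p^p.
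\end{align*}
As $p\beta_p\le2\beta\le1$, iteration gives
\begin{equation}\label{energy}
U_n\le n^{-p\beta_p+o(1)}.
\end{equation}

By the Cauchy--Schwarz inequality, $a_n^2\le h\,K(u_n^2\nu)$. Hence $\mu(a_n^2/h^2)\le\nu(u_n^2\phi)\le2U_n$. Moreover
\begin{equation}\label{split}
|1/h_n-1/h|\le C\min(1,|a_n|/h)+C\min(1,|b_n|).
\end{equation}
Since $q\ge2\ge p$, we get $\|1/h_n-1/h\|_q^q\le C(U_n+\|b_n\|_p^p)$. As $p/q=p-1$, this is the stated bound for $\phi_n$.

If $p=2$ then $\beta_p=\beta$. We have $\delta_n(f)-\nu(f)=\zeta_n(f)+\nu(u_nf)$, which is at most $n^{-\beta+o(1)}$ in absolute value by Proposition \ref{noise} and \eqref{energy}. This holds uniformly over any deterministic family of $n^{O(1)}$ functions bounded by $1$. \qed

\section{Lower bounds}\label{lower}

We return to general $\beta\ge0$.

\subsection{Single vertices}

Almost surely, every vertex $v$ satisfies
\begin{equation}\label{degree}
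\deg_{G_n}(v)/N_n=n^{-g(X_v)+o(1)}.
\end{equation}
Indeed, if the degree at a good time $n$ is $D$, the increment of its logarithm is non-negative and bounded. Its conditional mean lies between $m\phi_n(X_v)/N_n$ and $D/(D+m)$ times this. These means have divergent sum, since $\phi>0$. By L\'evy's extension of the Borel--Cantelli lemma, $\log\deg_{G_n}(v)$ is asymptotic to their sum. So the degree tends to infinity, the means are asymptotic to $\phi(X_v)/(2n)$, and \eqref{degree} follows.

\medskip
\textit{Proof of Theorem \ref{exponent}, part 3.}
Almost surely the locations of the added vertices are dense in $S$, and none is an atom of $\nu$. Taking $R=\{X_v\}$ with $g(X_v)$ close to $\beta$, the lower bound follows from \eqref{degree}.

The upper bound is trivial if $\beta=0$. Otherwise, in each coordinate choose at most $n$ quantiles of $\nu$ so that each gap between them has mass at most $1/n$. These determine $n^{O(1)}$ boxes. Every $R$ lies between two such boxes whose $\nu$-measures differ by at most $2d/n$. Now use the uniform bound at the end of section \ref{poly}. \qed

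\subsection{Proof of Theorem \ref{exponent}, part 2}

The equality for $p=2$ follows from the inequality together with part 1, or with Theorem \ref{overall} if $\beta=0$. To prove the inequality, fix $k_0$ and $\kappa$ slightly larger than $\beta$. Let $\cE$ be the event that every $k\ge k_0$ is good and has $\|\phi_k-\phi\|_\infty\le k^{-\kappa}$. It suffices to show that $\pr(\cE)=0$.

Fix $\nu\in\cM$, and put $\eta_k=\delta_k-\nu$ and $\sigma_k=\half(\phi_k-\phi)\delta_k$. For good $k$, \eqref{rec} becomes
\begin{equation}\label{etarec}
\eta_{k+1}=(1-\gamma_kg)\eta_k+\gamma_k(\sigma_k+\xi_{k+1}).
\end{equation}

\textit{The case $\beta<\half$.} Take $\beta<a_1<a_2<\kappa<\half$. We first show that, on $\cE$, the present excess of degree on a level set of $g$ is determined by the future noise and the small terms $\sigma_k$.

Let $\mathcal D=\{z\in\mathbb C:\operatorname{Re}z<\kappa\}\setminus[0,1]$, a connected open set. For $z\in\mathcal D$ put $f_z=1/(g-z)$. Since $\eta_k(1)=0$, we have $\eta_k(gf_z)=z\eta_k(f_z)$. Let $\pi_n(z)=\prod_{k=k_0}^{n-1}(1-\gamma_kz)$. Its modulus is of order $n^{-\operatorname{Re}z}$, locally uniformly in $\operatorname{Re}z<1$. By \eqref{etarec}, on $\cE$ and for $n\ge k_0$,
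\begin{equation}\label{Hz}
H(z):=\lim_{k\to\infty}\frac{\eta_k(f_z)}{\pi_k(z)}=\frac{\eta_n(f_z)}{\pi_n(z)}+\sum_{k\ge n}\frac{\gamma_k(\sigma_k+\xi_{k+1})(f_z)}{\pi_{k+1}(z)}.
\end{equation}
The series in $\sigma_k$ converges locally uniformly on $\cE$. The series in $\xi_{k+1}$ is an $L^2$-bounded martingale in the Hilbert space of square integrable analytic functions on any disc with closure in $\mathcal D$, because $\kappa<\half$. So it too converges locally uniformly, almost surely. Thus $H$ is analytic on $\mathcal D$. It vanishes for $\operatorname{Re}z<0$, where $|\pi_k(z)|\to\infty$, and hence it vanishes identically.

Fix $n\ge k_0$, and let $a=g(X_n)$ and $\Lambda=\{g=a\}$, which are determined by $\cF_n$. Suppose that $a\in[a_1,a_2]$. In \eqref{Hz} take $z=a+it$, multiply by $-it\pi_n(z)$, and let $t\downarrow0$. The functions $-itf_z$ are bounded by $1$ and converge pointwise to $\one_\Lambda$. We apply dominated convergence, in $L^2$ for the martingale series. This gives, almost surely on $\cE$,
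\begin{equation}\label{future}
\eta_n(\Lambda)=-\sum_{k\ge n}\gamma_k\frac{\pi_n(a)}{\pi_{k+1}(a)}\big(\sigma_k(\Lambda)+\xi_{k+1}(\Lambda)\big).
\end{equation}

Call $n$ \emph{early} if $a\in[a_1,a_2]$ and $\mu(\Lambda)\le a_1m/N_n$. These events are independent. Let $\lambda$ be the law of $g(X_1)$. As $S$ is connected and $\nu(g)=\half$, the support of $\lambda$ contains $[a_1,a_2]$. So $\lambda$ has either a non-atomic part or infinitely many atoms in this interval. In both cases
$$\sum_n\pr(n\text{ is early})\ge\int_{[a_1,a_2]}\left(\frac c{\lambda(\{a\})}-C\right)d\lambda(a)=\infty.$$
Hence almost surely there are infinitely many early times.

Let $n$ be early and large, and put $y=\delta_n(\Lambda)\ge m/N_n$. Then $\nu(\Lambda)=\mu(\Lambda)/(2a)\le y/2$, so $\eta_n(\Lambda)\ge y/2$. Let $\tau$ be the first $k\ge n$ at which the conditions defining $\cE$ fail. For $n\le k<\tau$ we have $g_k\ge a_1/2$ on $\Lambda$. Also $\mu(\Lambda)\le a_1y$. So \eqref{rec} and induction give
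$$\E(\delta_k(\Lambda)\one\{k<\tau\}\mid\cF_n)\le y\qquad(k\ge n).$$
Let $Z_1$ and $Z_2$ be the parts of the sum in \eqref{future} involving $\sigma_k$ and $\xi_{k+1}$, both restricted to $k<\tau$. The coefficients are at most $Ck^{-1}(k/n)^{a_2}$, and $\E(\xi_{k+1}(\Lambda)^2\mid\cF_k)\le\mu(\Lambda)+C\delta_k(\Lambda)$. Therefore
$$\E(|Z_1|\mid\cF_n)\le Cn^{-\kappa}y,\qquad\E(Z_2\mid\cF_n)=0,\qquad\E(Z_2^2\mid\cF_n)\le Cy/n\le Cy^2.$$
On $\cE$ we have $Z_1+Z_2\le-y/2$. By Markov's inequality for $Z_1$ and the one-sided Chebyshev inequality for $Z_2$, $\pr(\cE\mid\cF_n)\le1-c$ at all large early times. Since $\pr(\cE\mid\cF_n)\to\one_\cE$ almost surely, $\pr(\cE)=0$.

\medskip
\textit{The case $\beta=\half$.} Here $g\equiv\half$ and $\nu=\mu$, and we take $\half<\kappa<1$. By (C) and our hypothesis, there is a bounded $f$ with $\mu(f)=0$ and $K(f\mu)\ne0$: take the difference of the normalised indicators of two small balls. Since $|K(f\mu)|\le\|f\|_\infty h$, the function $F=K^*(K(f\mu)/h^2)$ is continuous. It is not constant, as $\mu(fF)>0$. For good $k$,
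$$\mu(f(\phi_k-\phi))=-\eta_k(F)+\mu\left(\frac{K(f\mu)}h\cdot\frac{(h_k-h)^2}{hh_k}\right),$$
and
$$\mu\left(\frac{(h_k-h)^2}{hh_k}\right)=\eta_k(\phi-\phi_k)\le2\|\phi_k-\phi\|_\infty.$$
So $\eta_k(F)=O(k^{-\kappa})$ on $\cE$. By \eqref{etarec},
$$N_{k+1}\eta_{k+1}-N_k\eta_k=2m(\tfrac12\eta_k+\sigma_k+\xi_{k+1}).$$
Hence $\sum_{k<n}\xi_{k+1}(F)=O(n^{1-\kappa})=o(\sqrt n)$ on $\cE$.

Choose non-empty open sets $O_\pm$ of diameter at most $\rho_0$ with $\inf_{O_+}F>\sup_{O_-}F$. For large $k$ we have $\delta_k(O_\pm)\ge\mu(O_\pm)/3$. Since $\|h_k\|_1\le A$, we have $h_k\le C$ on at least half of each of $O_\pm$, as measured by $\mu$. By (A), each of these sets therefore carries all of $\Delta_{k+1}$ with conditional probability at least $c$. So the conditional variance of $\xi_{k+1}(F)$ is at least $c$ for large $k$.

A martingale with bounded increments and predictable variation $s_n^2\to\infty$ satisfies $\limsup M_n/\sqrt{2s_n^2\log\log s_n^2}=1$ almost surely \cite{Stout}. Hence $\pr(\cE)=0$. \qed

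\subsection{Proof of Theorem \ref{cond}, part 1}

Fix $b\in(0,1)$ and $k_0\ge2$. Let $\tau$ be the first $k\ge k_0$ which is not good or has $\|g_k-g\|_\infty>b/\log k$. We must show that $\pr(\tau=\infty)=0$. By \eqref{rec}, the measures $\bar\delta_k=\E(\delta_k\one\{\tau\ge k\})$ satisfy
$$\bar\delta_{k+1}\le(1-\gamma_kg+\gamma_kb/\log k)\bar\delta_k+\tfrac12\gamma_k\mu.$$
Hence, with $C$ depending on $b$ and $k_0$,
$$\bar\delta_n\le C(\log n)^bn^{-g}\,\bar\delta_{k_0}+C\sum_{k=k_0}^n\frac1k\Big(\frac kn\Big)^g\Big(\frac{\log n}{\log k}\Big)^b\mu.$$
We have $\bar\delta_{k_0}\le C(\mu+\delta_0)$, so $\bar\delta_{k_0}(1/g)<\infty$. As $n^{-g}\le1/(g\log n)$, the mass of the first term tends to zero. Splitting the sum at $k=\sqrt n$ shows that it is at most $C/g$.

By Theorem \ref{overall}, $\liminf\delta_n(g<\epsilon)\ge c_*$ almost surely, for every $\epsilon>0$. Fatou's lemma now gives
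$$c_*\pr(\tau=\infty)\le C\int_{\{g<\epsilon\}}\frac{d\mu}g,$$
and the right side tends to zero with $\epsilon$. \qed

\section{Power law attractiveness}\label{riesz}

This section proves Theorem \ref{power}. Conditions (A)--(C) hold for every $p\in(1,2]$ with $p<d/s$, and $\omega(r)=O(r^c)$. Write $k_s(x)=|x|^{-s}$ and $t=d-s$. We use three classical facts about Riesz potentials; see \cite[Chapter I]{Land}.
\begin{itemize}
\item[(R1)] If $\psi$ is bounded with compact support, then $k_s*\psi$ is $C^1$ when $t>1$, and H\"older of every order less than $t$ when $t\le1$.
\item[(R2)] Every $\varphi\in C_c^\infty(\R^d)$ equals $k_s*\Gamma$, where $\Gamma$, a multiple of $(-\Delta)^{t/2}\varphi$, is bounded and $O(|x|^{-d-t})$.
\item[(R3)] If $t<2$ and $\psi$ as in (R1) vanishes on the unit ball $B$ about the origin, then for $x\in B$ the value $k_s*\psi(x)$ is the average of $k_s*\psi$ against the probability density $c\big(\frac{1-|x|^2}{|y|^2-1}\big)^{t/2}|x-y|^{-d}$ on $|y|>1$.
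\end{itemize}

\subsection{Uniqueness of the equilibrium}

Extend $\phi$ to $\R^d$ as $k_s*\psi$, where $\psi$ is the density of $\mu/h$. It is bounded, and positive almost everywhere on $S$. Projecting an outside point onto $S$ brings it strictly closer to every point of $S$, so $\phi<2$ off $S$.

Suppose that $\phi(z)=2$ for some $z\in\partial S$, and let $e$ be the inward unit normal of a supporting hyperplane at $z$. If $t>1$ then
$$\partial_e\phi(z)=s\int\langle y-z,e\rangle|y-z|^{-s-2}\psi(y)\,dy>0,$$
which is impossible at a maximum. If $t\le1$, (R3) for the unit ball about $z-e$ gives $2-\phi(z-re)\ge cr^{t/2}$ for small $r$, contradicting (R1). So $Z=\{\phi=2\}$ is a compact null set in the interior of $S$.

The difference $\sigma$ of two equilibria is carried by $Z$. Its potential $k_s*\sigma$ is real analytic off $Z$ and vanishes almost everywhere on $S$. Every component of $\R^d\setminus Z$ meets the interior of $S$, so the potential vanishes almost everywhere on $\R^d$. By (R2), $\sigma=0$.

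Theorem \ref{overall} now gives the convergence of $\delta_n$ and $\phi_n$. Theorem \ref{exponent} gives the exponent if $\beta=0$ or $s<d/2$. So assume from now on that $\beta>0$ and $s\ge d/2$.

\subsection{The upper bound}

It suffices to prove that $\|\phi_n-\phi\|_\infty\le n^{-(p-1)\beta+o(1)}$ for each $p\in(1,d/s)$. In the notation of section \ref{poly}, \eqref{split} gives
$$|\phi_n-\phi|\le C\|a_n\|_\infty+CK^*\min(1,|b_n|).$$
For $x\in S$ put $W=\min(\alpha_x,n^\beta)$. By (B) and H\"older's inequality,
\begin{align*}
K^*\min(1,|b_n|)(x)&\le\mu(\alpha_x-W)+\mu(W|b_n|)\\
&\le A^pn^{-(p-1)\beta}+A^{p-1}\|W^{2-p}b_n\|_p.
\end{align*}
Now $W^{2-p}b_n=\zeta_n(f)$, where $f(x',y)=W(y)^{2-p}\alpha(x',y)$. We have $\sup_{x'}\|f_{x'}\|_p\le An^{(2-p)\beta}$. By the symmetry of $\alpha$, $\|f\|_{L^p(\mu\otimes\mu)}\le A\|W^{2-p}\|_p\le C$.

Apply Proposition \ref{noise}, with $x$ ranging over a net of $n^{O(1)}$ points whose mesh $r$ has $\omega(r)\le1/n$. Since $1/q\ge(p-1)\beta$, we obtain
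$$\|K^*\min(1,|b_n|)\|_\infty\le n^{-(p-1)\beta+o(1)}.$$

By symmetry again, and interpolation, for any $\epsilon>0$ we have
$$\|a_n\|_\infty\le C\|u_n\|_q\le\epsilon\|u_n\|_\infty+C_\epsilon U_n^{1/2}.$$
As $p\beta_p/2=\half\min(p\beta,p-1)\ge(p-1)\beta$, \eqref{energy} now gives
$$\|\phi_n-\phi\|_\infty\le C\epsilon\|u_n\|_\infty+n^{-(p-1)\beta+o(1)}.$$
Insert this in \eqref{urec}, with $\epsilon$ so small that $\beta-C\epsilon>(p-1)\beta$. This gives $\|u_n\|_\infty\le n^{-(p-1)\beta+o(1)}$, and the bound follows.

\subsection{The lower bound}

Let $v$ be a vertex whose location $z$ is interior to $S$. The function $h$ is bounded, because $w$ is. Define $r=r_n$ by $r^s=\deg_{G_n}(v)/(2N_n\|h\|_\infty)$. By \eqref{degree}, $r=n^{-g(z)/s+o(1)}\to0$.

Almost everywhere on $B_r(z)$ we have $h_n\ge2\|h\|_\infty$. So the density $\psi_n$ of $(1/h-1/h_n)\mu$ is at least $c$ there. The potential $I_n=k_s*\psi_n$ equals $\phi-\phi_n$ on $S$, and by \eqref{hconv} it tends to zero uniformly on $\R^d$.

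Fix a smooth non-zero $\varphi\ge0$ supported in the unit ball. By (R2) and scaling,
\begin{align*}
cr^d\le\int\psi_n(y)\varphi\Big(\frac{y-z}r\Big)dy&=r^s\int I_n(z+rx)\Gamma(x)\,dx\\
&\le r^s\big(\|\Gamma\|_{L^1}\|\phi_n-\phi\|_\infty+o(r^t)\big).
\end{align*}
The last term accounts for those $x$ with $z+rx\notin S$. Hence
$$\|\phi_n-\phi\|_\infty\ge cr^{t}=n^{-g(z)(d/s-1)+o(1)}.$$
As $g(z)$ can be taken arbitrarily close to $\beta$, Theorem \ref{power} follows. \qed

\section{An oscillating condensate}\label{counter}

It remains to prove part 2 of Theorem \ref{cond}.

\subsection{Construction}

For $k\ge1$ let $r_k=10^{-3^k}$ and $z_k=(r_k,(-1)^k)$. Let $z_\pm=(0,\pm1)$ and $o_\pm=(1,\pm1)$, and put
$$T=\{z_+,z_-,z_1,z_2,\dots\},\qquad S=T\cup\{o_+,o_-\}.$$
Give $z_k$ mass $r_k^4$, and divide the remaining mass equally between $o_+$ and $o_-$. Since $r_{k+2}^4=r_k^{36}$, we have $\mu_*(r)\ge cr^{36}$ for $r\le1$. Place the initial vertices at $o_+$.

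For $x=(x_1,x_2)\in T$ let $f_1(x)=1-x_1^2$, $f_2(x)=x_1$ and $f_3(x)=0$. Let $f_1(o_\pm)=\frac14$, $f_2(o_\pm)=-\lambda$ and $f_3(o_\pm)=\pm1$. Put
$$\alpha(x,y)=f_1(x)+f_2(x)f_3(y),\qquad\nu_0=\frac\mu{2(1-f_1)}.$$
Then $\nu_0(\{z_k\})=r_k^2/2$ and $\nu_0(S)<0.7$. We choose $\lambda$ so that $\nu_0(f_2)=0$. This gives $0<\lambda<0.01$, so $\alpha$ is positive and Lipschitz.

Any probability measure $\nu=\nu_0+\sigma$, with $\sigma\ge0$ carried by $\{z_\pm\}$, has $\nu(f_1)=\half$ and $\nu(f_2)=0$. So it has $h\equiv\half$ and $\phi=2f_1$, and it is an equilibrium. Hence $g=1-f_1$ and $c_*>0.3$, and $\cM$ is the segment with ends $\nu_\pm=\nu_0+c_*[z_\pm]$.

By Theorem \ref{overall}, $\|\phi_n-\phi\|_\infty\le C\ell_n$ for large $n$, almost surely. We have
$$h_n=\delta_n(f_1)+\delta_n(f_2)f_3,\qquad\phi_n=\mu(1/h_n)f_1+\mu(f_3/h_n)f_2,$$
and $|\mu(f_3/h_n)|\ge c|\delta_n(f_2)|$. Since $f_1$ and $f_2$ are linearly independent, it follows that, for large $n$,
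\begin{equation}\label{f2}
|\delta_n(f_2)|\le C\|\phi_n-\phi\|_\infty
\end{equation}
and
\begin{equation}\label{osc}
|\phi_n(x)-\phi_n(x')|\le C(r^2+r\ell_n)\qquad(x,x'\in T,\ x_1,x_1'\le r).
\end{equation}

\subsection{Locating the condensate}

Fix a small $\theta>0$. For large $k$ write $r=r_k$ and
$$n_k=\lceil\exp(\theta r^{-2}\log(1/r))\rceil,$$
so that $\ell_{n_k}\sim r\sqrt{2/\theta}$. We show that at time $n_k$ the condensate is at $z_k$.

First consider $I=\{x\in T:x_1<r\}$, for which $\mu(I)\le2r^{12}$. Let $Y'_j$ and $Y_j$ be the total degrees in $I$ and at $z_k$ in $G_j$, and let $R_j=Y'_j/Y_j$. Put $l=\lceil r^{-5}\rceil$. If $Y'_l>0$, let $\tau=l$. Otherwise let $\tau$ be the first $j\ge l$ which is not good, violates \eqref{osc}, or has $Y_j<mjr^4/2$. We have $\pr(Y'_l>0)=O(r^7)$. By Chernoff's bound, the probability that $Y_j<mjr^4/2$ for some $j\ge l$ is $O(r)$. So almost surely $\tau=\infty$ for all large $k$.

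Let $l\le j<\tau$. The increments of $Y_j$ are at most $2m$, so
$$R_{j+1}\le R_j\left(1-\frac{Y_{j+1}-Y_j}{Y_j+2m}\right)+\frac{Y'_{j+1}-Y'_j}{Y_j}.$$
Since $N_jr^4\ge2m/r\ge2m\phi_j(z_k)$, we have
\begin{align*}
\E(Y_{j+1}-Y_j\mid\cF_j)&=mr^4+\frac m{N_j}Y_j\phi_j(z_k)\ge\frac m{N_j}(Y_j+2m)\phi_j(z_k),\\
\E(Y'_{j+1}-Y'_j\mid\cF_j)&\le2mr^{12}+\frac m{N_j}Y'_j\max_I\phi_j.
\end{align*}
By \eqref{osc}, therefore,
$$\E(R_{j+1}\mid\cF_j)\le R_j\left(1+\frac{C(r^2+r\ell_j)}j\right)+\frac{4r^8}j.$$
Now $\sum_{j=l}^{n_k}(r^2+r\ell_j)/j\le C(\theta+\sqrt\theta)\log(1/r)$. So we can fix $\theta$ such that the product of the brackets is at most $1/r$. Then
$$\E(R_{n_k}\one\{\tau\ge n_k\})\le Cr^7\log n_k\le r^4.$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{Ismall}
\delta_{n_k}(I)\le R_{n_k}\le r\qquad\text{for all large }k.
\end{equation}

Next consider the points of $J=\{o_+,o_-,z_1,\dots,z_{k-1}\}$. For $x\in J$ we have $g(x)\ge r^{2/3}$ and $\nu_0(\{x\})\le g(x)/2$. Write $n=n_k$, and let
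$$D_k=\max_{\sqrt n\le j\le n}\|\phi_j-\phi\|_\infty=O(r).$$
In this range of $j$ we have $g_j(x)\ge g(x)/2$. By \eqref{rec}, $y_j=(\delta_j-\nu_0)(\{x\})$ satisfies
$$y_{j+1}=(1-\gamma_jg_j(x))y_j+\gamma_j\big(\tfrac12(\phi_j-\phi)(x)\,\nu_0(\{x\})+\xi_{j+1}(\{x\})\big).$$
Iterate from $\lceil\sqrt n\rceil$ to $n$. The weights multiplying the terms $\gamma_j\xi_{j+1}(\{x\})$ are monotone in $j$ and lie in $[0,1]$. By Abel summation, the noise contributes at most twice the largest absolute partial sum of these terms. By Azuma's inequality this is at most $n^{-1/5}$, for all $x\in J$ and all large $k$, almost surely. Hence
\begin{equation}\label{Jgood}
|y_n|\le Cn^{-g(x)/4}+D_k\,\nu_0(\{x\})/g(x)+n^{-1/5}\le D_k+r^2.
\end{equation}

\textit{Proof of Theorem \ref{cond}, part 2.}
We have $|J|=k+1$ and $kr_k\to0$. So \eqref{Ismall} and \eqref{Jgood} show that, almost surely, $\delta_{n_k}(\{z_k\})\to c_*$, and that $\delta_{n_k}\to\nu_+$ along even $k$ and $\delta_{n_k}\to\nu_-$ along odd $k$. The times $n_k$ are deterministic, so there is no convergence in distribution. The limit set is a connected subset of $\cM$ containing both ends, so it is all of $\cM$.

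Finally, $f_2\ge0$ on $I$, $\nu_0(f_2\one_J)=O(r^3)$ and $\sum_{x\in J}|f_2(x)|\le1$. By \eqref{Jgood},
$$\delta_{n_k}(f_2)\ge c_*r/2-D_k$$
for large $k$. With \eqref{f2} this gives $D_k\ge cr\ge c'\ell_{n_k}$. Since $\ell_j\le2\ell_{n_k}$ for $\sqrt{n_k}\le j\le n_k$, we conclude that $\limsup\|\phi_j-\phi\|_\infty/\ell_j>0$. It is finite by Theorem \ref{overall}. \qed

\end{document}
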